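\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Decoding Cohen-Haeupler-Schulman Tree Codes\\ as Reed-Solomon Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tree codes protect a stream of symbols while encoding it online. Cohen, Haeupler and Schulman \cite{chs} built explicit binary tree codes of constant distance and polylogarithmic alphabet size from the Newton basis of polynomials. Narayanan and Weidner \cite{nw} showed that at length $n$, a randomized polynomial time algorithm decodes these codes from $\Omega(n^{3/4}/\sqrt{\log n})$ errors. We give a short proof of their theorem. It rests on one observation: any $2t$ consecutive correct Newton coefficients turn the message up to that point into a Reed-Solomon codeword, in which $t$ errors can be corrected. We try $2t+1$ disjoint windows of coefficients and take a majority vote. The resulting decoder is deterministic and corrects $\Omega(n^{3/4})$ errors.
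\end{abstract}

\section{Introduction}

\subsection{Cohen-Haeupler-Schulman Tree Codes}
A tree code writes one output symbol for each input symbol it reads, without looking ahead. Once two inputs diverge, their encodings must disagree in a constant fraction of the positions written since. Schulman \cite{sch} introduced these codes to carry out interactive protocols over noisy channels, where the receiver also needs to decode them quickly.

The codes of Cohen, Haeupler and Schulman (CHS) \cite{chs} come in two layers. The first is a code over the integers. It views a message $z=(z_0,\dots,z_{n-1})$ as the values at $0,\dots,n-1$ of a polynomial $\sum_{j<n}a_j\binom{X}{j}$, and at time $i$ it sends the pair $(z_i,a_i)$. The second layer makes a binary tree code by concatenating the integer code with a block code and superimposing copies of the result. The difficulty of decoding lies in the first layer. There we receive pairs $(\hat z_i,\hat a_i)$, and we call $i$ an \emph{error} if $(\hat z_i,\hat a_i)\ne(z_i,a_i)$.

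\subsection{Decoding by Majority over Windows}
Suppose there are at most $t$ errors. The decoder has two ingredients.

\medskip\noindent\textbf{One Clean Window Suffices:} The values $z_0,\dots,z_{m-1}$ depend only on $a_0,\dots,a_{m-1}$. If the last $2t$ of these coefficients arrive intact, we can subtract their contribution. We are left with $m$ values of a polynomial of degree less than $m-2t$, of which at most $t$ are wrong. Reed-Solomon decoding repairs them.

\medskip\noindent\textbf{Most Windows are Clean:} Among $2t+1$ disjoint windows of length $2t$, at least $t+1$ contain no error. So we decode once for each window and let the windows vote. They take up about $4t^2$ positions, which allows $t$ to be about $\sqrt n/2$.

\begin{theorem}\label{thm_integer}
Let $z\in[-Z,Z]^n$ be an integer message, and let the received integer pairs satisfy $|\hat z_i|\le Z$ and $|\hat a_i|\le 2^nZ$. The following can be computed deterministically in time polynomial in $n$ and $\log Z$.
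\begin{enumerate}[(a)]
\item The first $n-4t^2$ entries of $z$, given an integer $t<\sqrt n/2$ bounding the number of errors.
\item The entries $z_0,\dots,z_i$, provided that for each $j\le i$ the last $n-j$ positions contain fewer than $\sqrt{n-j}/2$ errors. For $i=n-1$ this is the whole message.
\end{enumerate}
\end{theorem}

\noindent Passing through the second layer gives the main result of Narayanan and Weidner \cite[Theorem 1.2]{nw}, without the randomness and without the loss of $\sqrt{\log n}$.

\begin{theorem}\label{thm_binary}
The binary CHS tree code of length $n$ has a deterministic polynomial time decoder that corrects $\Omega(n^{3/4})$ errors, in the sense of Definition~\ref{def_decoder}.
\end{theorem}

\noindent Theorem~\ref{thm_integer} contains each recovery guarantee proved for the integer code in \cite[Theorem 4.6 and the rest of \S 4.5]{nw}, where the radius is $\Theta(\sqrt{n/\log n})$. The summary of those guarantees in \cite[Theorem 1.1]{nw} is worded more strongly. It asks for an entire codeword within the radius even when the errors crowd into the last positions. That wording is not established by the argument in \cite{nw}, we do not prove it either, and the binary theorem does not need it. We explain the difference in \S\ref{sec_tail}.

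\subsection{Related Work}
To our knowledge, the only earlier proof is the one in \cite{nw}. It reduces modulo a large prime and finds correct evaluations one at a time, by a Sudan-style interpolation on a random support. The analysis combines a Hoeffding bound with repeated use of the CHS uncertainty principle, which in turn rests on the Lindstr\"om-Gessel-Viennot lemma. A duality then supplies correct coefficients, and a last interpolation, justified by that lemma again, extracts $z_0$. None of these steps occurs below, and the decoding theorems do not even use the distance of the code. Theorem~\ref{thm_integer} needs only linear algebra and the fact that a nonzero polynomial has no more roots than its degree.

Our tools are known. The Reed-Solomon decoder is that of Welch and Berlekamp \cite{wb}, in the form given by Gemmell and Sudan \cite{gs}. Reading consecutive transform coefficients as a syndrome is classical for the Fourier transform \cite{bla}. Voting over disjoint windows is the device of Comer, Kaltofen and Pernet \cite{ckp}, who recover a polynomial with $T$ monomials from $2T(2E+1)$ values of which $E$ are wrong; see also \cite{kp}. Lakshman and Saunders \cite{ls} treat sparse interpolation in the factorial basis from values without errors. What we add is the observation that a window of the CHS code yields a Reed-Solomon code directly. Our passage from the integer code to the binary code follows the outline in \cite[Theorem 3.4]{nw}, and we prove it in full.

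Explicit tree codes of constant distance and constant alphabet size were recently found by Dittmer and Ostrovsky \cite{do} and by Wang \cite{wang}. Wang also corrects a constant fraction of errors in nearly linear time, using rational interpolation on one interval to repair the preceding one. These are different codes, and those results do not decode the CHS codes.

\subsection{Organization}
\S\ref{sec_prelim} fixes the integer code and the notion of decoding. \S\ref{sec_alphabet} describes the binary code and deduces Theorem~\ref{thm_binary} from Theorem~\ref{thm_integer}. \S\ref{sec_algorithm} proves Theorem~\ref{thm_integer} and can be read right after \S\ref{sec_prelim}. \S\ref{sec_tail}, which the proofs do not use, discusses errors at the end of the word.

\section{Tree Codes and the Newton Basis}\label{sec_prelim}
Strings are indexed from $0$, intervals are intervals of integers, and $[a,b)=\{a,\dots,b-1\}$. The zero polynomial has degree $-\infty$.

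The Newton coefficients $a_0,\dots,a_{n-1}$ of $z\in\Z^n$ are determined by
\begin{equation}\label{eq_newton}
z_i=\sum_{j\le i}a_j\binom{i}{j}\quad\text{for all } i\in[0,n),
\qquad\text{that is,}\qquad
a_j=\sum_{i\le j}(-1)^{j-i}\binom{j}{i}z_i .
\end{equation}
The integer CHS code is $TC_\Z(z)=((z_0,a_0),\dots,(z_{n-1},a_{n-1}))$. By \eqref{eq_newton}, the first $j$ pairs can be computed from the first $j$ entries of $z$, and $|a_j|\le 2^j\max_i|z_i|$.

We use the notion of decoding from \cite[Definition 3.3]{nw}, with success probability $1$.

\begin{definition}\label{def_decoder}
(\textit{Decoders}) A decoder for a tree code $T:\{0,1\}^n\to\Sigma^n$ is given a word $\hat y\in\Sigma^q$ and the first $r$ bits of a message $x$, where $0\le r<q\le n$. It \emph{corrects a $\gamma$ fraction of errors}, or \emph{corrects $\gamma n$ errors}, if it outputs $x_r$ whenever the following holds: for every $i\le r$, the words $\hat y$ and $T(x)$ differ in fewer than $\gamma(q-i)$ positions of $[i,q)$.
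\end{definition}

\section{Alphabet Reduction}\label{sec_alphabet}
\noindent\textbf{The binary code:} We recall the construction of \cite[\S 6]{chs}; see \cite{bh} for an exposition.

\medskip\noindent\textbf{Step 1:} Fix an inner block code $C_s:\{0,1\}^{3s}\to\Gamma^s$ over an alphabet $\Gamma$ of constant size. CHS take an algebraic geometry code. Like \cite{nw}, we use a standard decoder for it: there is an absolute constant $\rho>0$ such that $C_s$ can be decoded from $\rho s$ errors in deterministic time polynomial in $s$. (See \cite{sv} for the decoder and \cite{sak} for the construction of the function spaces it needs.) We use nothing else about $C_s$.

\medskip\noindent\textbf{Step 2:} Define $\Lambda_s:\{0,1\}^{s^2}\to\Gamma^{s^2}$ by cutting both input and output into $s$ blocks of length $s$. Read input block $i$ as an $s$-bit integer $z_i$ and apply $TC_\Z$. Each pair $(z_i,a_i)$ fits in $3s$ bits. Output block $0$ is constant, and output block $i+1$ is $C_s(z_i,a_i)$ for $i<s-1$.

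\medskip\noindent\textbf{Step 3:} Use the scales $s_1=2^{10}$ and $s_{h+1}=s_h^2/32$, stopping once $s_h^2/2\ge n$. Since $16s_{h+1}=s_h^2/2$, the ranges $[16s_h,\,s_h^2/2]$ cover $[2^{14},n]$. For each scale $s$, start a copy of $\Lambda_s$ at every multiple of $s^2/2$. A copy reads and writes on the $s^2$ positions from its start, and is cut off at the end of the message.

\medskip\noindent\textbf{Step 4:} At each position, the binary code $T$ outputs the symbols that these copies write there, together with the $2^{14}$ most recent message bits, including the current one.

\medskip\noindent\textbf{Its decoder:} To find the next bit, we decode a single copy at a suitable scale.

\begin{theorem}\label{thm_local}
Let $c=\min\{2^{-11},\rho/4\}$. Suppose $\hat y\in\Sigma^q$ differs from $T(x)$ in fewer than $c(q-r)^{3/4}$ positions of $[r,q)$. Then $x_r$ can be computed from $\hat y$ and $x_0,\dots,x_{r-1}$ in deterministic time polynomial in $n$.
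\end{theorem}

\noindent Since $cn^{-1/4}(q-r)\le c(q-r)^{3/4}$, this satisfies Definition~\ref{def_decoder} with $\gamma=cn^{-1/4}$, and Theorem~\ref{thm_binary} follows.

\begin{proof}
Put $d=q-r$. If $d\le 2^{14}$, then $cd^{3/4}<1$, so $\hat y_r$ is correct and contains $x_r$.

Otherwise choose a scale $s$ with $16s\le d\le s^2/2$. The last copy of $\Lambda_s$ that starts at or before $r$ covers all of $[r,q)$. Renumber positions from the start of this copy, and set
\[
b=\lfloor r/s\rfloor,\qquad M=\lfloor q/s\rfloor-1,\qquad t=\lfloor d^{3/4}/(4s)\rfloor .
\]
The bit we want is part of the integer $z_b$ of this copy.

We assemble a received word for $TC_\Z(z_0,\dots,z_{M-1})$. The pairs with index below $b$ are computed exactly from the known bits. The pairs with index in $[b,M)$ are carried by output blocks $b+1,\dots,M$, which lie inside $[r,q)$. Run the inner decoder on each of these blocks, and use $(0,0)$ if it fails to return a pair within range. A wrong pair requires more than $\rho s$ errors in its block. As $cd^{3/4}/(\rho s)\le d^{3/4}/(4s)$, at most $t$ pairs are wrong. From $\sqrt d\le s$ and $d/s\ge16$ we get
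\[
4t^2\le\frac{d^{3/2}}{4s^2}\le\frac{d}{4s}<\frac ds-2<M-b .
\]
Hence $b<M-4t^2$, and Theorem~\ref{thm_integer}(a), with length $M$ and $Z=2^s$, returns $z_b$.
\end{proof}

\section{The Integer Decoding Algorithm}\label{sec_algorithm}

\subsection{Reed-Solomon Decoding over the Rationals}
We include the usual proof of the following lemma, which works over $\Q$ as it does over a finite field.

\begin{lemma}[Welch-Berlekamp]\label{lem_rs}
There is a deterministic polynomial time algorithm that takes $t\ge0$ and integers $y_0,\dots,y_{m-1}$ and behaves as follows. If some $g\in\Q[X]$ of degree less than $m-2t$ has $g(i)=y_i$ for all but at most $t$ indices $i\in[0,m)$, then the algorithm returns $g$.
\end{lemma}

\begin{proof}
If $m\le2t$, return $0$. Otherwise solve the linear system
\[
Q(i)=y_iE(i)\quad\text{for all } i\in[0,m)
\]
for $E,Q\in\Q[X]$ with $E$ monic of degree $t$ and $\deg Q<m-t$. Return $Q/E$, or fail if there is no solution or the division is not exact. The division is also a linear system, and rational linear systems are solvable in polynomial time \cite{edm}.

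Suppose $g$ exists. Then there is a solution: let $E$ vanish at the indices where $g(i)\ne y_i$, and let $Q=gE$. For any solution, $Q-gE$ has degree less than $m-t$ and vanishes at the $m-t$ or more indices where $g(i)=y_i$. So $Q=gE$.
\end{proof}

\subsection{Voting over Windows}
\noindent\textbf{Input:} Pairs $(\hat z_i,\hat a_i)$ for $i\in[0,n)$, and an integer $t\ge0$ with $4t^2<n$.

\medskip\noindent\textbf{Algorithm:} For each $h=0,1,\dots,2t$, put $m=n-2th$ and $k=\max\{m-2t,0\}$, and do the following with the \emph{window} $[k,m)$.
\begin{enumerate}[(1)]
\item Form $p(X)=\sum_{j\in[k,m)}\hat a_j\binom{X}{j}$.
\item Apply Lemma~\ref{lem_rs} to the integers $y_i=\hat z_i-p(i)$, $i\in[0,m)$.
\item If it returns $g$, cast a vote for the string of values $g(i)+p(i)$, $i\in[0,n-4t^2)$.
\end{enumerate}

\noindent\textbf{Output:} The string that receives at least $t+1$ votes, if there is one.

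\subsection{Correctness}
\begin{proof}[Proof of Theorem~\ref{thm_integer}]
(a) The $2t+1$ windows are disjoint, so at least $t+1$ of them contain no error. Let $[k,m)$ be one of these, and put $g(X)=\sum_{j<k}a_j\binom Xj$, a polynomial of degree less than $m-2t$. Since $\hat a_j=a_j$ on the window and $\binom ij=0$ for $j>i$, equation \eqref{eq_newton} reads
\[
z_i=g(i)+p(i)\quad\text{for all } i\in[0,m).
\]
Thus $y_i=g(i)$ whenever $\hat z_i=z_i$, which holds for all but at most $t$ indices. By Lemma~\ref{lem_rs}, step (2) returns $g$. As $m\ge n-4t^2$, this window votes for the first $n-4t^2$ entries of $z$, and so that string wins. The algorithm makes $2t+1\le n$ calls to Lemma~\ref{lem_rs}, each on at most $n$ integers of $O(n+\log Z)$ bits.

(b) Proceed for $j=0,1,\dots,i$. Knowing $z_0,\dots,z_{j-1}$, overwrite the first $j$ received pairs with their true values. The number of errors left is at most the largest integer $t$ with $4t^2<n-j$. Since $j<n-4t^2$, part (a) returns $z_j$.
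\end{proof}

\section{Errors at the End of the Word}\label{sec_tail}
A bound on the total number of errors cannot determine the whole message, because $z_{n-1}$ affects only the last pair. The wording of \cite[Theorem 1.1]{nw} asks instead for \emph{some} message in $[-Z,Z]^n$ whose encoding is within distance $\epsilon(n)=\Omega(\sqrt{n/\log n})$ of the received word, whenever one exists. Call this \emph{completion at radius $\epsilon$}. It is trivial for $\epsilon(n)=n$.

The argument in \cite[\S 4.5]{nw} recovers $z_0$ from $\epsilon(n)$ errors, half of $z$ from $\epsilon(n)/2$ errors, and further entries under a condition on suffixes. Theorem~\ref{thm_integer} covers all three. Completion at a comparable radius is a different matter. By padding, it would correct a constant fraction of errors, which \cite{nw} expressly does not achieve.

\begin{proposition}
Let $\epsilon(n)=\Omega(\sqrt{n/\log n})$ be integer valued, efficiently computable and at most $n/2$. If completion at radius $\epsilon$ takes (expected) polynomial time, then so does recovering $z_0$ from a received word of any length $L$ with fewer than $L/4$ errors.
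\end{proposition}

\begin{proof}
Let the message be $z\in[-Z,Z]^L$ with $Z\ge1$, and put $t=\lceil L/4\rceil-1$. Choose $n=O(L^3)$ with $n\ge2L$ and $\epsilon(n)\ge t$. Set $e=\epsilon(n)-t$, $r=n-L-e\ge0$ and $Z'=2^nZ$. Form the word that consists of $r$ pairs $(0,0)$, then the pairs $\binom{r+i}{r}(\hat z_i,\hat a_i)$ for $i\in[0,L)$, then $e$ pairs $(0,2^nZ')$.

Let $w\in[-Z',Z']^n$ have $w_{r+i}=\binom{r+i}{r}z_i$ for $i\in[0,L)$, and zeros elsewhere. The identity $\binom{r+i}{r+j}\binom{r+j}{r}=\binom{r+i}{r}\binom ij$ shows that $TC_\Z(w)$ begins with $r$ pairs $(0,0)$ followed by the pairs $\binom{r+i}{r}(z_i,a_i)$. So it is within distance $t+e=\epsilon(n)$ of our word, and completion returns some $w'\in[-Z',Z']^n$ with the same property.

All Newton coefficients of $w'$ are smaller than $2^nZ'$, so $TC_\Z(w')$ differs from our word in each of the last $e$ positions, and hence in at most $t$ others. The encodings of $w$ and $w'$ therefore differ in at most $2t<L/2$ of the first $r+L$ positions. But $TC_\Z$ has distance $1/2$ \cite[Theorem 1.3]{chs}: if $w$ and $w'$ first differed at an index $u\le r$, their encodings would differ in at least $(r+L-u)/2\ge L/2$ of these positions. Thus $w'_r=w_r=z_0$.
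\end{proof}

\end{document}
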